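\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ub}[1]{\overline{#1}}
\newcommand{\lb}[1]{\underline{#1}}
\newcommand{\geo}[1]{\mathtt{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}

\title{Equilateral small polygons of maximal width:\\ exact solutions and an exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest width of a convex equilateral $n$-gon of unit diameter is $\cos\frac{\pi}{2n}$, unless $n$ is a power of two. In that case, Bingane and Audet computed it within $10^{-6}$ for $n=8$, and showed that it falls short of $\cos\frac{\pi}{2n}$ by $O(1/n^4)$. We solve the problem exactly, with uniqueness, for $n=8$ and $n=16$, and also for $n=32$ by means of an enumeration due to Guo and Luo. For all powers of two, we prove that the gap is exponentially small in $n$.
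\end{abstract}

\section{Introduction}
A polygon of diameter one is called \emph{small}. The \emph{width} $W(\geo{P})$ of a polygon $\geo{P}$ is the least distance between two parallel lines that enclose it. Polygons are convex in this paper, and flat angles are allowed. We write $w_n^*$ for the maximal width of an equilateral small $n$-gon, and $\ub{W}_n:=\cos\frac{\pi}{2n}$.

One has $w_n^*=\ub{W}_n$ except when $n=2^s$~\cite{bezdek}. Using a global optimization solver, Bingane and Audet~\cite{ba} showed that an octagon $\geo{F}_8$ is optimal within $10^{-6}$, and unique within $1.5\times10^{-4}$. Our first result removes both tolerances and settles the next two cases.

\begin{theorem}\label{thm:exact}
For $n\in\{8,16,32\}$, the equilateral small $n$-gon of maximal width is unique up to congruence. It is the polygon $\geo{F}_8$, $\geo{G}_{16}$ or $\geo{E}_{32}$ defined in Section~\ref{sec:models}. Thus
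\[
w_8^*=\frac{t_0^2+t_0}{2\sqrt{t_0^3+t_0^2-2t_0+1}}=0.95377630\ldots,
\]
where $t_0=0.76821916\ldots$ is a root of $t^5-6t^3+3t^2+10t-7$, and
\[
w_{16}^*=0.99406730\ldots,\qquad w_{32}^*=0.99879494\ldots.
\]
\end{theorem}

The proofs for $n=8$ and $n=16$ can be checked with a pocket calculator. The case $n=32$ also uses one computer enumeration from~\cite{guoluo}.

Bingane and Audet also built equilateral small polygons $\geo{G}_n$ with $\ub{W}_n-W(\geo{G}_n)\sim 2\pi^4/(3n^4)$. Our second result replaces this polynomial rate by an exponential one.

\begin{theorem}\label{thm:exp}
If $n=2^s$ with $s\ge3$, then
\[
\frac{1}{n^2}\left(\frac{4}{n}\right)^{n/4}\le \ub{W}_n-w_n^*\le\frac{22}{\sqrt n}\left(\frac{\e}{3}\right)^{n/2}.
\]
\end{theorem}

Section~\ref{sec:known} reviews earlier work. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. Section~\ref{sec:exp} derives Theorem~\ref{thm:exp} from a result on lattice points in convex bodies, and Section~\ref{sec:conclusion} states what remains open.

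\section{Widths of small polygons}\label{sec:known}
Let $W_n^*\ge w_n^*$ be the maximal width of a small $n$-gon, equilateral or not.

\begin{theorem}[Bezdek and Fodor~\cite{bezdek}]
For $n\ge3$, $W_n^*\le\ub{W}_n$. Equality holds if and only if $n$ is not a power of two, and it is then attained by an equilateral polygon.
\end{theorem}

The value $W_8^*$ was found in~\cite{ahmn}. For $n=2^s$, Bingane~\cite{bingane} proved $\ub{W}_n-W_n^*=O(1/n^5)$, and Xue, Lian, Wang and Zhang~\cite{xue} improved his construction. To our knowledge, no exponential bound has appeared even for $W_n^*$, and the results of~\cite{ba} are the best available for $w_n^*$.

Convexity is tacit in the statement of~\cite{ba}, and it cannot be dropped. Replacing one side of the regular small heptagon by the two other sides of an inward equilateral triangle gives a nonconvex equilateral octagon of width $\cos\frac{\pi}{14}>0.97$.

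We describe a polygon by its difference body and a sequence of signs. This idea goes back to Reinhardt~\cite{reinhardt}. Mulansky and Potschka~\cite{mp} used it to search for small polygons of maximal perimeter, and Guo and Luo~\cite{guoluo} used it in computer-assisted solutions of that problem for $n=16,32,64$. Like the latter, we first determine the signs and then solve the continuous problem.

\section{The optimal polygons with 8, 16 and 32 sides}\label{sec:exact}

\subsection{Definitions}
Let $n=2^s\ge8$, $m:=n/2$, $\theta:=\pi/n$ and $\zeta:=\e^{i\theta}$. For every real $\psi$,
\begin{equation}\label{eq:cos}
\cot\frac\theta2\le\sum_{j=0}^{n-1}|\cos(j\theta-\psi)|\le\csc\frac\theta2 .
\end{equation}

Let $\geo{P}\subset\C$ be an equilateral $n$-gon with side $c$. Write its counterclockwise side vectors as $\epsilon_ju_j$, where $\epsilon_j=\pm1$ and the arguments of $u_0,\ldots,u_{n-1}$ are nondecreasing in $[0,\pi)$. Extend these sequences by $u_{j+n}=-u_j$ and $\epsilon_{j+n}=-\epsilon_j$. We call $\epsilon$ the \emph{code} of $\geo{P}$. Rotating $\geo{P}$ shifts the indices.

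The width of $\geo{P}$ in the direction of a unit vector $v$ is
\begin{equation}\label{eq:width}
\frac12\sum_{j=0}^{n-1}|\langle u_j,v\rangle| .
\end{equation}
This is the support function of $\geo{P}-\geo{P}$, a $2n$-gon whose vertices $z_j=r_j\e^{i\theta_j}$ satisfy $z_{j+1}-z_j=u_j$ and $z_{j+n}=-z_j$. Let $\alpha_j=\theta_{j+1}-\theta_j$ and $h_j$ be the angle and the height at $0$ of the triangle $0z_jz_{j+1}$. Then $\geo{P}$ has diameter $\max r_j$ and width $\min h_j$. With $a_j:=(\epsilon_j-\epsilon_{j-1})/2$, the relation $\sum\epsilon_ju_j=0$ becomes
\begin{equation}\label{eq:closure}
\sum_{j=0}^{n-1}a_jz_j=0 .
\end{equation}
Conversely, a centrally symmetric equilateral $2n$-gon and a code satisfying~\eqref{eq:closure} determine an equilateral $n$-gon, obtained by sorting the vectors $\epsilon_ju_j$ by argument.

To any code we attach the sums
\[
S(\epsilon):=\sum_{j=0}^{n-1}\epsilon_j\zeta^j,\qquad R(\epsilon):=\sum_{j=0}^{n-1}a_j\zeta^j=\frac{1-\zeta}{2}\,S(\epsilon).
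\]
As $x^n+1$ is irreducible over $\Q$, the $2^n$ numbers $S(\epsilon)$ are distinct and nonzero. A shift multiplies them by a power of $\zeta$, so each code has $2n$ distinct shifts.

\subsection{Lower bounds on the maximal width}\label{sec:models}
Each row of Table~\ref{table} describes a code with $a_{-j}=a_j$, and a set $J\subset\{0,\ldots,m\}$ with no two consecutive elements. Put $r_{\pm j}=d$ for $j\in J$, and $r_{\pm j}=1$ for the other $j\le m$. Give the angle $\alpha$ to the triangles with legs $1,d$, and the angle $\beta$ to those with legs $1,1$. Starting from $\theta_0=0$, we require
\begin{equation}\label{eq:model}
1+d^2-2d\cos\alpha=2-2\cos\beta,\qquad \theta_m=\frac\pi2,\qquad \frac{a_0r_0}{2}+\sum_{j=1}^{m-1}a_jr_j\cos\theta_j=0 .
\end{equation}

\begin{table}[h]
\centering\footnotesize
\caption{The model polygons. The set $J$ consists of the indices with $a_j=1$ and the extra index. Values are rounded.}\label{table}
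\begin{tabular}{@{}lllccc@{}}
\toprule
 & $a_j=1$ & $a_j=-1$ & extra & $d$ & width\\
\midrule
$\geo{F}_8$ & $1$ & $0,3$ & $4$ & $0.957566926$ & $0.953776301$\\
$\geo{G}_{16}$ & $0,3,5$ & $1,4,7$ & $8$ & $0.997877610$ & $0.994067308$\\
$\geo{E}_{32}$ & $0,5,7,9,12,15$ & $2,6,8,10,14$ & $3$ & $0.999998978$ & $0.998794946$\\
$\geo{E}'_{32}$ & $2,5,7,9,11,13$ & $0,3,6,8,10,12,15$ & $16$ & $0.999998970$ & $0.998794942$\\
\bottomrule
\end{tabular}
\end{table}

The first two rows give the systems that define $\geo{F}_8$ and $\geo{G}_{16}$ in~\cite{ba}. There $\beta=4\theta-3\alpha$, and the last equation reads
\[
d=\frac{1+2\sin\alpha}{2\cos\alpha}\quad(n=8),\qquad d=\frac{2\cos\alpha+2\sin\alpha+\sqrt2}{1+2\sqrt2\cos\alpha}\quad(n=16).
\]
The first equation then has the root $\alpha=\arcsin(t_0/2)$ for $n=8$, and the root $\alpha=0.196398952\ldots$ for $n=16$.

In the last two rows $13\alpha+3\beta=\pi/2$, so the first equation makes $\alpha$ and $\beta$ functions of $d\in[1-2\times10^{-6},1]$. The left side of the last equation equals $3.34564\ldots\times10^{-6}$, respectively $4.16142\ldots\times10^{-6}$, at $d=1$. Its derivative stays within $10^{-4}$ of $3.2741$, respectively $4.0416$. This yields the tabulated roots.

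In all four cases $1-d^2<4\sin^2(\beta/2)$. All base angles are therefore acute, and the $2n$-gon is convex. Relation~\eqref{eq:closure} follows from~\eqref{eq:model} and symmetry. We obtain an equilateral small $n$-gon, the \emph{model} of the row. Its width is $d\sin\alpha/(2\sin\frac\beta2)$, since the other height $\cos\frac\beta2$ is larger.

\subsection{The code of an optimal polygon}
Fix $w=\cos\gamma$ with
\begin{equation}\label{eq:gamma}
\frac\theta2\le\gamma<\arctan\left(2\tan\frac\theta2\right).
\end{equation}
The widths in Table~\ref{table} are of this form. Set
\[
q:=\sin\gamma,\quad \lb{c}:=2w\tan\frac\theta2,\quad \ub{c}:=2\sin\frac\theta2,\quad \kappa:=\frac{\ub{c}-\lb{c}}{w},\quad \xi:=\gamma-\frac\theta2+\frac{n\kappa}{8},
\]
and note that $q<\lb{c}$. A triangle with apex $0$ is \emph{admissible} if its legs are at most $1$, its height is at least $w$, and its base $c$ lies in $[\lb{c},\ub{c}]$.

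\begin{lemma}\label{lem:triangle}
In an admissible triangle, the altitude splits the apex angle $\alpha$ into two angles in $(0,\gamma]$, and
\begin{equation}\label{eq:alpha}
\theta-\frac{\ub{c}-c}{w}\le\alpha\le\theta+\frac{c-\lb{c}}{w}.
\end{equation}
If $\geo{P}$ is an equilateral small $n$-gon with $W(\geo{P})\ge w$, all its triangles $0z_jz_{j+1}$ are admissible.
\end{lemma}
\begin{proof}
Consider a triangle with legs at most $1$ and height at least $w$. The bound on the height gives $\alpha\le2\arctan\frac{c}{2w}$. The foot of the altitude is within $q$ of both ends of the base. If $c>q$, it is thus interior to the base, and $\alpha=\omega+\omega'$ with $\omega,\omega'\in(0,\gamma]$. Then $c\le\sin\omega+\sin\omega'\le2\sin\frac\alpha2$, that is, $\alpha\ge2\arcsin\frac c2$.

On $[\lb{c},\ub{c}]$, both bounds on $\alpha$ have derivative at most $1/w$. The upper one equals $\theta$ at $\lb{c}$, and the lower one equals $\theta$ at $\ub{c}$. This gives~\eqref{eq:alpha}. For $\geo{P}$, the mean of the $\alpha_j$ is $\theta$. So the upper bound gives $c\ge\lb{c}>q$, and the lower bound then gives $c\le\ub{c}$.
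\end{proof}

\begin{lemma}\label{lem:residual}
The code of an equilateral small $n$-gon of width at least $w$ satisfies
\[
|R(\epsilon)|=|S(\epsilon)|\sin\frac\theta2\le\xi+\frac{\xi^2}{2}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:alpha}, the numbers $\alpha_j-\theta$ lie in an interval of length $\kappa$. Their sum over a period is zero, so a sum of $k\le n$ consecutive ones has modulus at most $\kappa k(n-k)/n\le n\kappa/4$. After a rotation, $|\theta_j-(j-\frac12)\theta|\le n\kappa/8$ for all $j$.

The argument $\nu_j$ of the outer normal to $z_jz_{j+1}$ lies in $[\theta_{j+1}-\gamma,\theta_j+\gamma]$, whence $|\nu_j-j\theta|\le\xi$. Moreover $\sum\epsilon_j\e^{i\nu_j}=0$, because the sides are equal. With $\psi=\arg S(\epsilon)$, we get
\[
|S(\epsilon)|=\sum_{j=0}^{n-1}\epsilon_j\bigl(\cos(j\theta-\psi)-\cos(\nu_j-\psi)\bigr)\le\sum_{j=0}^{n-1}\Bigl(\xi|\sin(j\theta-\psi)|+\frac{\xi^2}{2}|\cos(j\theta-\psi)|\Bigr),
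\]
and~\eqref{eq:cos} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:codes}
If $n=8$ and $|S(\epsilon)|<1$, or if $n=16$ and $|S(\epsilon)|<0.116$, then $\epsilon$ is a shift of the code in Table~\ref{table}.
\end{lemma}
\begin{proof}
The tabulated codes have $|S|=0.4223\ldots$ and $0.0827\ldots$. It is thus enough to show that only $2n$ codes satisfy the inequality. Let $\mathcal S_n$ be the set of values of $S$. Separating even and odd indices writes each element of $\mathcal S_n$ uniquely as $X-\zeta Y$, with $X,Y\in\mathcal S_{n/2}$.

The set $\mathcal S_4$ consists of the numbers with modulus $\rho_\pm=\sqrt{4\pm2\sqrt2}$ and argument an odd multiple of $\pi/8$. Hence $\mathcal S_8$ consists of sixteen orbits under the rotation by $\pi/8$. For each $k\in\{1,3,5,7\}$, there is one orbit of modulus $2\rho_-\sin\frac{k\pi}{16}$, one of modulus $2\rho_+\sin\frac{k\pi}{16}$, the orbit of $X_k:=\rho_++\rho_-\e^{ik\pi/8}$, and that of $\ub{X_k}$. Rounded values are as follows.
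\[
\begin{array}{l|cccc}
k&1&3&5&7\\\hline
2\rho_-\sin(k\pi/16)&0.4223&1.2027&1.8000&2.1232\\
2\rho_+\sin(k\pi/16)&1.0196&2.9035&4.3455&5.1258\\
|X_k|&3.6368&3.1882&2.4156&1.6655\\
\arg X_k&6.5399^\circ&18.2796^\circ&24.4546^\circ&14.4011^\circ
\end{array}
\]
Only one orbit has modulus below $1$, which settles $n=8$.

Let $n=16$ and $|X-\zeta Y|<0.116$. The twelve moduli above differ pairwise by more than $0.13$. So $|X|=|Y|$, and $|X-\zeta Y|=2|X|\sin\frac\chi2$, where $\chi$ is the angle between $X$ and $\zeta Y$.

If $X$ and $Y$ lie in different orbits, these are the orbits of $X_k$ and $\ub{X_k}$. Then $\chi$ is at least the distance from $2\arg X_k$ to the odd multiples of $11.25^\circ$. For $k=1,3,5,7$, this gives $|X-\zeta Y|>0.1161$, $0.15$, $0.30$, $0.14$, a contradiction.

If they lie in the same orbit, $\chi$ is an odd multiple of $\pi/16$. Then $|X-\zeta Y|>0.19$, unless $\chi=\pi/16$ and $|X|=0.4223\ldots$. This leaves $16$ choices of $X$, each with two choices of $Y$.
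\end{proof}

For $n=32$, Guo and Luo~\cite[Section~6.2]{guoluo} listed, in exact arithmetic, all codes whose residual $2|R(\epsilon)|$ lies below a fixed bound. They found three classes under shifts and reflection, named $B$, $C$ and $A$. Evaluating $|R|$ on them gives $6.69\times10^{-6}$, $8.32\times10^{-6}$ and $1.157\times10^{-5}$. The classes $B$ and $C$ are those of $\geo{E}_{32}$ and $\geo{E}'_{32}$, and for these symmetric codes a reflection is a shift. We use their result in the following form.

\begin{lemma}[Guo and Luo, computer-assisted]\label{lem:gl}
If $n=32$ and $|R(\epsilon)|<1.1\times10^{-5}$, then $\epsilon$ is a shift of the code of $\geo{E}_{32}$ or of $\geo{E}'_{32}$.
\end{lemma}

\subsection{Optimality}
\begin{proposition}\label{prop:model}
Let $w$ be the width of one of the four models. An equilateral small polygon with the code of that model and width at least $w$ is congruent to the model.
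\end{proposition}
\begin{proof}
We use the variables $p_j=\sqrt{r_j^2-w^2}$, in which the constraints are linear. By Lemma~\ref{lem:triangle}, an admissible triangle has $c=\sqrt{r_k^2-h_k^2}+\sqrt{r_{k+1}^2-h_k^2}\le p_k+p_{k+1}$. Conversely, if $p_k,p_{k+1}\le q<c\le p_k+p_{k+1}$, this equation has a solution $h_k\ge w$. So chains of $m$ admissible triangles with equal bases are parametrized by the polytope
\[
\mathcal D:=\{(p_0,\ldots,p_m,c):\ \lb{c}\le c\le\ub{c},\ \ p_j\le q,\ \ p_k+p_{k+1}\ge c\}.
\]
For a real $\lambda$, and with $\theta_j=\alpha_0+\dots+\alpha_{j-1}$, define on $\mathcal D$
\[
\Phi_\lambda:=\frac{a_0r_0}{2}+\sum_{j=1}^{m-1}a_jr_j\cos\theta_j-\lambda\Bigl(\theta_m-\frac\pi2\Bigr).
\]
Let $c_0$ be the side of the model. The \emph{model point} has $c=c_0$, $p_j=c_0-q$ for $j\in J$, and $p_j=q$ otherwise. By~\eqref{eq:model}, $\Phi_\lambda$ vanishes there.

The given polygon yields two points of $\mathcal D$ with the same $c$, from the chains $z_0,z_1,\ldots,z_m$ and $z_0,z_{-1},\ldots,z_{-m}$. Their total angles add up to $\pi$. By the component of~\eqref{eq:closure} along $z_0$, the two values of $\Phi_\lambda$ add up to zero. It therefore suffices to choose $\lambda$, depending only on $c$, so that $\Phi_\lambda>0$ away from the model point.

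\emph{Derivatives.} The law of cosines gives $\partial\alpha_k/\partial c=1/h_k$ and $\partial\alpha_k/\partial r_j=-T_{jk}$ for $j\in\{k,k+1\}$. Here $T_{jk}=\sin\omega/h_k$, where $\omega$ is the angle between the leg $r_j$ and the altitude, so $0<T_{jk}\le\tan\gamma$. Put $M_k:=-\sum_{k<j<m}a_jr_j\sin\theta_j$ for $0\le k<m$. Then
\[
C:=\frac{\partial\Phi_\lambda}{\partial c}=\sum_{k=0}^{m-1}\frac{M_k-\lambda}{h_k},\qquad
b_j:=\frac{\partial\Phi_\lambda}{\partial r_j}=a_j\cos\theta_j-\sum_{\substack{k\in\{j-1,j\}\\0\le k<m}}T_{jk}(M_k-\lambda),
\]
where the first term of $b_0$ is to be read as $a_0/2$. Also $B_j:=\partial\Phi_\lambda/\partial p_j=b_jp_j/r_j$, and $\lb{c}-q\le p_j/r_j\le q$. If $a_j=0$, then $b_j$ has the sign of $\lambda-M_{j-1}$.

\emph{A sufficient condition.} We shall give two values $\lambda_+$ and $\lambda_-$ such that, throughout $\mathcal D$:
\begin{itemize}
\item[(a)] For both values, $B_j>0$ for $j\in J$. Each $l\notin J$ either has $B_l<0$, or is paired with a neighbor $j\in J$ such that $B_j>|B_l|$. The pairs are fixed and disjoint.
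\item[(b)] $C+\sum_{j\in J}B_j$ is positive for $\lambda_+$ and negative for $\lambda_-$.
\end{itemize}
Given a point of $\mathcal D$, let $s_j=p_j-c+q$ for $j\in J$ and $s_l=q-p_l$ for $l\notin J$. These slacks are nonnegative, and $s_j\ge s_l$ when $j\in J$ and $l$ are neighbors. Along the segment from the model point to the given point, the derivative of $\Phi_\lambda$ is
\[
\sum_{j\in J}B_js_j-\sum_{l\notin J}B_ls_l+\Bigl(C+\sum_{j\in J}B_j\Bigr)(c-c_0).
\]
Take $\lambda_+$ if $c\ge c_0$, and $\lambda_-$ otherwise. The derivative is then positive unless $c=c_0$ and all slacks vanish, as required.

It remains to verify (a) and (b). On $\mathcal D$ we have $|\theta_j-j\theta|\le j\kappa$, $r_j,h_k\in[w,1]$ and $M_{m-1}=0$.

\emph{The model $\geo{F}_8$.} Take $\lambda_+=0.45$ and $\lambda_-=0.8$. Here $\kappa<0.0113$, $q<0.301$ and $\tan\gamma<0.32$. It follows that $\cos\theta_1>0.91$, $\cos\theta_3>0.35$, $M_0\in[0.46,0.59]$ and $M_1=M_2\in[0.86,0.94]$. Hence
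\[
b_0<-0.5+0.16,\quad 0.59<b_1<1.32,\quad b_2<0,\quad b_3<-0.35+0.26,\quad 0<b_4<0.26,
\]
which gives (a). For $\lambda_+$, $C\ge2.18-1.8/w>0$. For $\lambda_-$, $C\le2.47/w-3.2<-0.6$, while $B_1+B_4<0.48$. This gives (b).

\emph{The model $\geo{G}_{16}$.} Take the same $\lambda_\pm$. Here $\kappa<0.00023$, $\lb{c}-q>0.087$ and $\tan\gamma<0.11$. The numbers $M_0,\ldots,M_6$ are within $0.04$ of
\[
0.496,\quad 0.301,\quad 0.301,\quad 0.856,\quad 0.149,\quad 0.981,\quad 0.981 .
\]
So $|M_k-\lambda|\le0.8$, and the sum in $b_j$ has modulus below $0.18<\cos\theta_7$. Thus $b_j$ has the sign of $a_j$ when $a_j\ne0$. Further, $b_6<0<b_8$, and we pair $2$ with $3$, since $B_3>0.05$ and $|B_2|<0.02$. For $\lambda_+$, $C\ge3.78-3.6/w>0$. For $\lambda_-$, $C\le4.35/w-6.4<-2$, while $\sum_JB_j<0.6$.

\emph{The models $\geo{E}_{32}$ and $\geo{E}'_{32}$.} Take $(\lambda_+,\lambda_-)=(-0.55,-0.45)$ and $(0.45,0.55)$, respectively. Here $\kappa<10^{-7}$, $1-r_j<2\times10^{-6}$, $\lb{c}-q>0.049$ and $\tan\gamma<0.05$. The $M_k$ are within $10^{-4}$ of their values at $r_j=1$, $\theta_j=j\theta$. They lie in $[-1,0]$ for the first model and in $[0,1]$ for the second. So the sum in $b_j$ has modulus below $0.06<\cos\theta_{15}$, and $b_j$ has the sign of $a_j$ when $a_j\neq0$.

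For $\geo{E}_{32}$, $M_2<-0.72$ and $M_{12}>-0.02$, so $b_3>0$ and $b_{13},b_{16}<0$. We pair $1,4,11$ with $0,5,12$. For $\geo{E}'_{32}$, $M_{13}>0.99$, so $b_{14}<0<b_{16}$. We pair $1,4$ with $2,5$. In every pair $b_j>0.3$ and $|b_l|<0.06$, which gives (a). Finally, $\sum M_k$ is within $0.01$ of $-8.34$, respectively $7.90$. So $C>0.4$ for $\lambda_+$ and $C<-0.8$ for $\lambda_-$, while $\sum_JB_j<0.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $w$ be the width of $\geo{F}_8$, $\geo{G}_{16}$ or $\geo{E}_{32}$, and let $\geo{P}$ be an equilateral small $n$-gon with $W(\geo{P})\ge w$. We have $\xi<0.121$, $\xi<0.01126$ and $\xi<1.07\times10^{-5}$, respectively. Lemma~\ref{lem:residual} gives $|S|<0.66$, $|S|<0.1156$ and $|R|<1.1\times10^{-5}$. By Lemmas~\ref{lem:codes} and~\ref{lem:gl}, the code of $\geo{P}$ is in Table~\ref{table} after a shift. By Proposition~\ref{prop:model}, $\geo{P}$ is congruent to the corresponding model. This is not $\geo{E}'_{32}$, because $W(\geo{E}'_{32})<W(\geo{E}_{32})$.
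\end{proof}

\section{Bounds on the maximal width for all powers of two}\label{sec:exp}
Let $\mu_n:=\min_\epsilon|S(\epsilon)|$. The main task is to show that $\mu_n$ is exponentially small. We treat this as a question about lattice points in a thin slice of a cube.

\subsection{Lattice points in bodies with irreducible symmetry}
\begin{theorem}\label{thm:cover}
Let $K\subset\R^n$ be a convex body with $0$ in its interior. Suppose that $K$ is invariant under a group $\Gamma\subset GL_n(\Z)$ that acts irreducibly on $\Q^n$. If
\[
\vol K>\frac{(n+1)^n}{n!},
\]
then the interior of $K$ meets every translate of $\Z^n$.
\end{theorem}

The threshold equals $\prod_{k=1}^n(1+1/k)^k<\e^n$. It is optimal within a factor $\e$: the body $\|x\|_1\le n/2$ has volume $n^n/n!$, and its interior misses $(\Z+\frac12)^n$. The volume bounds known for covering radii of general bodies lose a power of $\log n$~\cite{rr,lrr}, whereas our application needs the inequality $\e<3$.

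The proof borrows several ideas from complex geometry. Products over a basis were introduced by Fujita and Odaka~\cite{fo}. The multiplicity count is that of Fujita~\cite{fujita}; see also~\cite{bb}, where the same constant appears in connection with Ehrhart's volume conjecture. Bases adapted to two filtrations, and the resulting uniqueness of a minimal center, come from Abban and Zhuang~\cite{az} and Zhuang~\cite{zhuang}. The last step is the usual way to produce a section from an isolated singularity.

Let $\T=(\C^*)^n$, with identity $\one$ and Haar measure $\nu$. A \emph{divisor over $\T$} is a prime divisor $E$ on a smooth variety with a proper birational morphism to $\T$. Its \emph{center} is its image in $\T$, and $A(E)-1$ is the order of the Jacobian along $E$. The log canonical threshold $\lct_z f$ of a nonzero Laurent polynomial $f$ is the infimum of $A(E)/\ord_Ef$ over the $E$ whose center contains $z$. We use three known results.
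\begin{itemize}
\item[(i)] If $f(z)=0$, this infimum is attained and is at most $n/\mult_zf$. The function $|f|^{-2t}$ is integrable near $z$ for $0<t<\lct_zf$. On a finite-dimensional space of Laurent polynomials, $\lct_z$ takes finitely many values~\cite[Section~1]{mustata}.
\item[(ii)] Let $\tau>0$ be rational, with $A(E)\ge\tau\ord_Ef$ for all $E$. The centers of the divisors giving equality are called log canonical centers. Every irreducible component of the intersection of two log canonical centers is a log canonical center~\cite[Proposition~1.5]{kawamata}.
\item[(iii)] Let $\varphi$ be plurisubharmonic on $\T$, let $\eta>0$, and let $g$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|g|^2\e^{-\varphi}d\nu<\infty$. Then $g=\bar\partial h$ for some $h$ with $\int|h|^2\e^{-\varphi}(1+\|z\|^2)^{-\eta}d\nu<\infty$~\cite[Theorem~4.2.6]{hormander}.
\end{itemize}
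The last result is stated in~\cite{hormander} for Lebesgue measure on a pseudoconvex domain. It applies here because the logarithm of the density of $\nu$ is pluriharmonic.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For a large integer $k$, let $V$ be the span of the monomials $z^a$ with $a\in kK\cap\Z^n$. Its dimension is $N\sim k^n\vol K$. A \emph{basis product} is the product of the $N$ elements of a basis of $V$. By (i), $\lct_\one f$ has a least value $\tau$ over basis products $f$, and $\tau$ is a positive rational number.

For a divisor $E$ over $\T$, let $V_l=\{g\in V:\ord_Eg\ge l\}$ and $\sigma(E)=\sum_{l\ge1}\dim V_l$. Every basis product has $\ord_Ef\le\sigma(E)$. Equality holds when the basis is \emph{adapted} to $E$, meaning that it contains a basis of each $V_l$.

\emph{Step 1: $\tau kN<1$ for large $k$.} Let $\rho=(n!\vol K)^{1/n}>n+1$. Vanishing to order $l$ at $\one$ imposes at most $\binom{l+n-1}{n}$ linear conditions. A basis adapted to the order of vanishing at $\one$ therefore gives
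\[
\mult_\one f\ge\sum_{l\ge1}\max\Bigl\{N-\binom{l+n-1}{n},0\Bigr\}\sim k^{n+1}\int_0^\rho\frac{\rho^n-t^n}{n!}\,dt\sim\frac{n\rho}{n+1}\,kN .
\]
For large $k$ this exceeds $nkN$, and (i) gives $\tau kN<1$. Fix such a $k$.

\emph{Step 2: the point $\one$ is a log canonical center.} Translations of $\T$ rescale the monomials, and the automorphisms of $\T$ induced by $\Gamma$ permute those in $V$. Both kinds of maps thus preserve the set of basis products. In particular, $\lct_zf\ge\tau$ for all $z\in\T$ and all basis products $f$. Hence $A(E)\ge\tau\sigma(E)$ for all $E$. Call $E$ \emph{extremal} if equality holds. Extremal divisors exist by (i), and their centers are permuted by translations and by $\Gamma$.

Choose an extremal $E$ whose center $Y$ has least dimension. After a translation, $\one\in Y$. Let $E'$ be an extremal divisor whose center $Y'$ contains $\one$. Two filtrations of a finite-dimensional vector space always have a common adapted basis. For the product $f$ of a basis adapted to $E$ and $E'$, both $Y$ and $Y'$ are log canonical centers. By (ii), a component of $Y\cap Y'$ is the center of some $E''$ with
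\[
A(E'')=\tau\ord_{E''}f\le\tau\sigma(E'').
\]
So $E''$ is extremal, and the choice of $Y$ forces $Y\subset Y'$.

Taking $Y'=t^{-1}Y$ with $t\in Y$, and comparing dimensions, we get $Y=t^{-1}Y$. Thus $Y$ is a closed irreducible subgroup, that is, a subtorus. In the same way, $Y$ is invariant under $\Gamma$. The exponents $a$ with $z^a=1$ on $Y$ then span a $\Gamma$-invariant subspace of $\Q^n$ of dimension $n-\dim Y>0$. By irreducibility, $Y=\{\one\}$.

\emph{Step 3: a lattice point.} Let $u\in\R^n$, and let $f$ be the product of a basis adapted to $E$. Write $x=(\log|z_1|,\ldots,\log|z_n|)$. For small $\eta>0$, put $\tau'=\tau-\eta/\ord_Ef>0$ and
\[
\varphi(z)=\tau'\log|f(z)|^2+\eta\log\|z-\one\|^2+2\langle u,x\rangle .
\]
This function is plurisubharmonic. As $\tau'<\tau$, the function $\e^{-\varphi}$ is locally integrable away from $\one$. It is not integrable on any neighborhood of $\one$. Indeed, let $y=0$ be an equation of $E$ near a general point. Since $E$ maps to $\one$, we have $\|z-\one\|=O(|y|)$ there. So the pullback of $\e^{-\varphi}d\nu$ has density at least a constant times
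\[
|y|^{2(A(E)-1-\tau'\ord_Ef-\eta)}=|y|^{-2}.
\]

Take a smooth, compactly supported $\chi$ equal to $1$ near $\one$, and apply (iii) to $g=\bar\partial\chi$. The solution $h$ is holomorphic near $\one$, and the integral bound forces $h(\one)=0$. Hence $G=\chi-h$ is holomorphic on $\T$, with $G(\one)=1$.

Let $H$ be the support function of $K$. We have $\log|f|\le kNH(x)+O(1)$. Because $0$ is interior to $K$, both $\log\|z-\one\|^2$ and $\log(1+\|z\|^2)$ are at most a constant times $1+H(x)$. By Step~1, if $\eta$ was chosen small enough,
\[
\varphi+\eta\log(1+\|z\|^2)\le2H(x)+2\langle u,x\rangle+O(1).
\]
Consequently $\int|G|^2\e^{-2H(x)-2\langle u,x\rangle}d\nu<\infty$. Let $z^a$ occur in the Laurent series of $G$. Parseval's identity on the tori $x=\text{const}$ gives
\[
\int_{\R^n}\e^{2\langle a-u,x\rangle-2H(x)}\,dx<\infty .
\]
If $a-u$ were not interior to $K$, some $x_0\ne0$ would satisfy $\langle a-u,x_0\rangle\ge H(x_0)$. The integrand would then be bounded below on a tube around the ray through $x_0$, and the integral would diverge. So the interior of $K$ meets $\Z^n-u$.
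\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}
\begin{proposition}\label{prop:mu}
For $n=2^s\ge8$, $(4/n)^{n/4}\le\mu_n\le\sqrt{12n}\,(\e/3)^{n/2}$.
\end{proposition}
\begin{proof}
For $x\in\R^n$, write $X=\sum_{j=0}^{n-1}x_j\zeta^j$. Let $\delta^2=3n(\e/3)^n\le3n/2$ and
\[
K=\{x\in[-3/2,3/2]^n:\ |X|\le\delta\}.
\]
The map $(x_0,\ldots,x_{n-1})\mapsto(-x_{n-1},x_0,\ldots,x_{n-2})$ multiplies $X$ by $\zeta$, so it preserves $K$. Its characteristic polynomial is $t^n+1$, so it acts irreducibly on $\Q^n$.

Let $x$ be uniform in the cube. Then $\mathbb E|X|^2=3n/4$, so $|X|^2\le3n/2$ with probability at least $1/2$. The density of $X$ on $\C$ is even and log-concave, hence nonincreasing along rays from $0$. Therefore
\[
\vol K\ge3^n\cdot\frac{\delta^2}{3n/2}\cdot\frac12=\e^n .
\]
By Theorem~\ref{thm:cover}, the interior of $K$ contains a point $x$ of $(\Z+\frac12)^n$. All its coordinates are $\pm\frac12$. So $\epsilon=2x$ is a code with $|S(\epsilon)|\le2\delta$.

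The lower bound is the classical norm argument. The number $R(\epsilon)$ is a nonzero algebraic integer and $1-\zeta$ has norm $2$, so $S(\epsilon)$ has norm at least $2^{n-1}$. The squared moduli of its $n$ conjugates sum to $n^2$. By the inequality of arithmetic and geometric means,
\[
2^{n-1}\le|S(\epsilon)|^2\Bigl(\frac{n^2}{n-2}\Bigr)^{n/2-1}\le\e\,n^{n/2-1}|S(\epsilon)|^2 .
\]
The bound follows since $n>2\e$.
\end{proof}

\begin{proposition}\label{prop:close}
For $n=2^s\ge8$, $\min\{1,\mu_n\}/n^2\le\ub{W}_n-w_n^*\le2\pi\mu_n/n$.
\end{proposition}
\begin{proof}
Let $\Delta=\ub{W}_n-w_n^*$. The regular $n$-gon has width $\cos\theta$, so $\Delta\le\theta^2/2$. This gives the upper bound when $\mu_n>0.3$.

Otherwise take a code with $|S(\epsilon)|=\mu_n$, and consider the $n$ unit vectors $\epsilon_j\zeta^j$. Those with $j=0$ and $j=m$ are orthogonal, and we use them as a coordinate frame. Replace them by the unit vectors $(1-g(y),y)$ and $(x,1-g(x))$, where $g(t)=1-\sqrt{1-t^2}$. The new family has sum zero if
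\[
(x,y)=(g(y),g(x))-S(\epsilon).
\]
As $g(t)\le|t|/5$ for $|t|\le5/13$, the right side maps the disc of radius $5\mu_n/4$ into itself. Brouwer's theorem gives a solution in this disc. The two vectors move by a total of at most $\frac{\sqrt{26}}{5}(|x|+|y|)<2\mu_n$.

Sorted by argument, the new vectors are the sides of an equilateral $n$-gon. By~\eqref{eq:cos} and~\eqref{eq:width}, its width is at least $\frac12\cot\frac\theta2-\mu_n$, and its diameter is at most $\frac12\csc\frac\theta2+\mu_n$. With $t=2\mu_n\sin\frac\theta2\le\pi\mu_n/n$, scaling gives
\[
w_n^*\ge\frac{\ub{W}_n-t}{1+t}\ge\ub{W}_n-2t .
\]

For the lower bound, we may assume $\Delta\le1/n^2$. Write $w_n^*=\cos\gamma$. Since $\csc\frac\theta2\le0.65n$, we have $\gamma-\frac\theta2\le0.65n\Delta$. Thus $\tan\gamma<\theta$, and~\eqref{eq:gamma} holds. Also $n\kappa/8\le\Delta/2$, so $\xi\le n\Delta\le1/8$. Lemma~\ref{lem:residual} now gives $\mu_n\le0.65n\cdot\frac{17}{16}n\Delta\le n^2\Delta$.
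\end{proof}

Theorem~\ref{thm:exp} follows from Propositions~\ref{prop:mu} and~\ref{prop:close}.\qed

For large $n$, the polygon built above is strictly convex. After scaling, its perimeter is at least $2n\sin\frac{\pi}{2n}-\pi^2\mu_n/n$. So the gap to Reinhardt's bound in the equilateral perimeter problem is exponentially small too, which improves the $O(1/n^4)$ of~\cite{ba2}.

\section{Conclusion}\label{sec:conclusion}
The polygons $\geo{F}_8$ and $\geo{G}_{16}$ of Bingane and Audet are the unique equilateral small polygons of maximal width with $8$ and $16$ sides. Their polygon $\geo{G}_{32}$ is not optimal: $\geo{E}_{32}$ lowers the gap to $\ub{W}_{32}$ from $6.4\times10^{-5}$ to $5.1\times10^{-7}$. For all powers of two, the gap is $O(0.952^n)$.

The optimal polygons for $n=2^s\ge64$ remain unknown, and the two bounds of Theorem~\ref{thm:exp} differ by a factor of order $\log n$ in the exponent. By Proposition~\ref{prop:close}, the true rate is that of $\mu_n$. A count of codes suggests $\mu_n=2^{-n/2+o(n)}$, but we have not proved this.

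\end{document}
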